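# A short proof of the second order formula for the expected number of ε-misses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(c,d)$ count the sample sizes $n\ge N$ at which $(n\bar X_n+cd)/(n+c)$ misses the true mean by $\varepsilon$ or more. Hjort and Fenstad found the limit of $\mathrm E\{Q(c,d)-Q(0,0)\}$ by means of a two-term Edgeworth expansion. This note proves their formula using only Fourier inversion and Taylor's theorem, with an error $O(N^{-1/2})$ that is uniform in $\varepsilon$. The assumptions are a finite fourth moment and Cramér's strong non-lattice condition. An example shows that the formula can fail for distributions that are merely non-lattice.

**Key words:** *asymptotic relative deficiency, characteristic function, Cramér's condition, number of ε-misses, random walk with small drift*

## 1. Introduction

Let $X_1,X_2,\ldots$ be i.i.d. with mean $\xi$, variance $\sigma^2>0$ and skewness $\gamma$. For fixed real $c$ and $d$, and a positive integer $N>-c$, put
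$$\hat\xi_n(c,d)=\frac{n\bar X_n+cd}{n+c},\qquad Q(c,d)=\sum_{n\ge N}I\{|\hat\xi_n(c,d)-\xi|\ge\varepsilon\}.$$
The expected number of misses grows like $\sigma^2/\varepsilon^2$; see Heyde (1975) for the sample mean and Hjort and Fenstad (1992) for general estimators. This leading term does not involve $c$ or $d$. The main result of Hjort and Fenstad (1995, Propositions 1 and 2) separates the estimators:
$$\mathrm E\{Q(c,d)-Q(0,0)\}\to\frac{(\xi-d)^2}{\sigma^2}c^2-2\Bigl(1-\frac\gamma3\,\frac{\xi-d}{\sigma}\Bigr)c \tag{1.1}$$
when $\varepsilon\to0$, $N\to\infty$ and $N\varepsilon^2\to0$. Their Lemma gives the corresponding limit when $N\varepsilon^2\to a>0$. Both results are proved below under the conditions
$$\mathrm EX_1^4<\infty,\qquad \limsup_{|t|\to\infty}|\mathrm Ee^{itX_1}|<1. \tag{1.2}$$

The second condition is Cramér's. Hjort and Fenstad state their hypothesis as "non-lattice", but the expansion they use rests on Cramér's condition, which they name in their Section 3D. The distinction matters: with "non-lattice" in its usual weaker sense, their Lemma and both Propositions are false.

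The original proof quotes an Edgeworth expansion of the distribution function with two correction terms and remainder $O(n^{-3/2})$. It expands this at four points, takes the limit of a Riemann sum, and then lets $a$ shrink to zero. The standard theorem supplies that remainder under five moments. Under four it gives $o(1/n)$, which need not be summable (Feller, 1971, Section XVI.4).

The present proof subtracts before it approximates. The two estimators disagree about a miss only when the partial sum falls in one of two intervals of bounded length. The Fourier transform of such an interval is bounded, whereas that of a half-line has a pole at zero. This gains a factor $n^{-1/2}$, so that a third order Taylor expansion of the characteristic function already leaves a summable error. The Edgeworth theorem, its second polynomial and the smoothing inequality behind it are not needed. The error is also uniform in $\varepsilon$, so one formula covers every starting point $N$.

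Section 2 contains the complete proof. Section 3 applies the same lemma to errors measured on a transformed scale, and Section 4 gives the non-lattice counterexample.

Two ingredients come from earlier work. The interval estimate (2.2) is essentially Theorem 1(ii) of Borovkov and Borovkov (2017), which refines Stone (1965). It is proved here in full, by a shortened form of their argument with a uniform smoothing variable. The view of the difference as visits to two strips appears in Hjort and Fenstad (1995, Section 6) and Hjort and Khasminskii (1993), where it is used for limits in distribution. The 1995 paper also mentions a second proof of (1.1), through Brownian approximations, in a technical report (Hjort and Fenstad, 1993) that I have not seen.

## 2. The formula for a mean parameter

Assume (1.2). Let $Z_i=(X_i-\xi)/\sigma$, $S_n=Z_1+\cdots+Z_n$ and $f(t)=\mathrm Ee^{itZ_1}$, and write $\phi$ and $\Phi$ for the standard normal density and distribution function. If $|f|$ were equal to 1 at some $t\ne0$, it would equal 1 at all multiples of $t$, contrary to (1.2). By continuity and (1.2), therefore, $\sup_{|t|\ge\delta}|f(t)|<1$ for every $\delta>0$.

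The first step is to count visits to a single strip, of slope $\mu$ and signed width $w$.

**Lemma.** *Fix $L$. Uniformly in $\mu>0$, $|w|\le L$ and $N\ge1$,*
$$\sum_{n\ge N}\bigl[\Pr\{S_n\ge n\mu\}-\Pr\{S_n\ge n\mu+w\}\bigr]
=\int_{\mu\sqrt N}^\infty\Bigl\{\frac{2w}{\mu}-w^2-\frac{\gamma w}{3}(3-x^2)\Bigr\}\phi(x)\,\mathrm dx+O(N^{-1/2}). \tag{2.1}$$

**Proof.** All $O$-constants depend only on $L$ and the distribution. Put $\Delta_n(y,w)=\Pr\{S_n\ge y\}-\Pr\{S_n\ge y+w\}$ and
$$g_n(y,w)=\frac w{\sqrt n}\,\phi(x)+\frac1n\Bigl\{\frac{w^2}2\phi'(x)-\frac{\gamma w}6\phi'''(x)\Bigr\},\qquad x=\frac y{\sqrt n}.$$
We first show that, uniformly in $y$,
$$\Delta_n(y,w)=g_n(y,w)+O(n^{-3/2}). \tag{2.2}$$

Define $\tilde\Delta_n$ like $\Delta_n$, after adding to $S_n$ an independent variable uniform on $[-1/n,1/n]$. Then
$$\tilde\Delta_n(y+1/n,\,w-2/n)\le\Delta_n(y,w)\le\tilde\Delta_n(y-1/n,\,w+2/n),$$
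and these shifts change $g_n$ by $O(n^{-3/2})$. It suffices to prove (2.2) for $\tilde\Delta_n$, with $L+2$ in place of $L$.

By Fourier inversion, $\tilde\Delta_n(y,w)$ and $g_n(y,w)$ equal $(2\pi)^{-1}\int e^{-ity}A(t)\,\mathrm dt$ and $(2\pi)^{-1}\int e^{-ity}B(t)\,\mathrm dt$ respectively, where
$$A(t)=\frac{1-e^{-itw}}{it}\,\frac{\sin(t/n)}{t/n}\,f(t)^n,\qquad
B(t)=\bigl(w-\tfrac12iw^2t-\tfrac16i\gamma wnt^3\bigr)e^{-nt^2/2}.$$
So we need $\int|A-B|\,\mathrm dt=O(n^{-3/2})$.

Write $e^{t^2/2}f(t)=1+\zeta$. Taylor's theorem gives $\zeta=-\frac16i\gamma t^3+O(t^4)$ near zero, and we fix $\delta>0$ so that $|\zeta|\le t^2/4$ for $|t|\le\delta$. The binomial theorem gives $|(1+\zeta)^n-1-n\zeta|\le n^2|\zeta|^2e^{n|\zeta|}$. Hence, for $|t|\le\delta$,
$$f(t)^n=\bigl(1-\tfrac16i\gamma nt^3\bigr)e^{-nt^2/2}+O\bigl((nt^4+n^2t^6)e^{-nt^2/4}\bigr).$$
The other two factors of $A$ have product $w-\frac12iw^2t+O(t^2)$. Multiplying out, and absorbing powers of $nt^2$ into the exponential, we get $A-B=O(t^2e^{-nt^2/8})$ on $|t|\le\delta$. This has integral $O(n^{-3/2})$.

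On $|t|>\delta$ we have $|A|\le2n\rho^n/t^2$ for some $\rho<1$, while $B$ has Gaussian tails. Both integrals over this range are exponentially small in $n$, and (2.2) follows.

It remains to sum. For real $s\ge1$ let $G(s)=g_s(s\mu,w)$, so that $x=\mu\sqrt s$. Since $\mathrm dx/\mathrm ds=x/(2s)$, and each $\phi^{(k)}(x)$ and $x\phi^{(k)}(x)$ is bounded, $G'(s)=O(s^{-3/2})$ uniformly in $\mu$. Thus
$$\Delta_n(n\mu,w)=\int_n^{n+1}G(s)\,\mathrm ds+O(n^{-3/2}),$$
and the left side of (2.1) is $\int_N^\infty G(s)\,\mathrm ds+O(N^{-1/2})$. Now substitute $\mathrm ds/\sqrt s=2\,\mathrm dx/\mu$ and $\mathrm ds/s=2\,\mathrm dx/x$, and use $\phi'(x)=-x\phi(x)$ and $\phi'''(x)=x(3-x^2)\phi(x)$. This gives (2.1). □

The main result is the sum of two copies of (2.1).

**Proposition 1.** *Put $b=c(\xi-d)/\sigma$ and $u=\varepsilon\sqrt N/\sigma$. Uniformly in $0<\varepsilon\le1$ and in $N$,*
$$\mathrm E\{Q(c,d)-Q(0,0)\}=2\bigl(b^2-2c+\tfrac23\gamma b\bigr)\{1-\Phi(u)\}-\tfrac23\gamma b\,u\phi(u)+O(N^{-1/2}). \tag{2.3}$$
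*In particular, (1.1) holds.*

**Proof.** Let $\mu=\varepsilon/\sigma$ and $w_\pm=c\mu\pm b$. Since $\hat\xi_n(c,d)-\xi=\sigma(S_n-b)/(n+c)$, a miss at time $n$ is the disjoint union of the events
$$S_n\ge n\mu+w_+\qquad\text{and}\qquad -S_n\ge n\mu+w_-.$$
For the sample mean, $w_\pm$ are replaced by zero. Also $\mathrm EQ(0,0)$ is finite, because $\Pr\{|S_n|\ge n\mu\}\le\mathrm ES_n^4/(n\mu)^4$ is summable.

Apply the Lemma to $S_n$ with width $w_+$, and to $-S_n$, whose steps have skewness $-\gamma$, with width $w_-$. We have
$$w_++w_-=2c\mu,\qquad w_+-w_-=2b,\qquad w_+^2+w_-^2=2b^2+2c^2\mu^2,$$
and therefore
$$\mathrm E\{Q(c,d)-Q(0,0)\}=2\int_u^\infty\bigl\{b^2+c^2\mu^2-2c+\tfrac13\gamma b(3-x^2)\bigr\}\phi(x)\,\mathrm dx+O(N^{-1/2}).$$
The term $c^2\mu^2$ goes into the remainder, since $\mu^2\{1-\Phi(u)\}\le\mu^2/u^2=1/N$. Finally,
$$\int_u^\infty(3-x^2)\phi(x)\,\mathrm dx=2\{1-\Phi(u)\}-u\phi(u),$$
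which gives (2.3). When $N\to\infty$ and $u\to0$, the limit is $b^2-2c+\frac23\gamma b$. This is (1.1). □

**Remark.** Taking $N=\lceil a/\varepsilon^2\rceil$ and $d=0$ in (2.3) gives the Lemma of Hjort and Fenstad (1995). Taking $N=\lceil a(\varepsilon)/\varepsilon^2\rceil$ gives their Propositions 1 and 2, however slowly $a(\varepsilon)$ tends to zero or $N$ tends to infinity.

## 3. Errors on a transformed scale

Hjort and Fenstad (1995, formula (4.4)) state an extension of (1.1) and refer to their technical report for the details. It follows from the Lemma on giving the two strips different slopes.

Let $h$ be strictly increasing on an interval that contains the values of both estimators and has $\xi$ in its interior. Suppose $h$ is twice continuously differentiable near $\xi$, with $h'(\xi)>0$. Let $Q^*(c,d)$ count the $n\ge N$ with $|h(\hat\xi_n(c,d))-h(\xi)|\ge\varepsilon$.

**Proposition 2.** *As $\varepsilon\to0$, $N\to\infty$ and $N\varepsilon^2\to0$,*
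$$\mathrm E\{Q^*(c,d)-Q^*(0,0)\}\to b^2-2c+\tfrac23\gamma b-c(\xi-d)\,h''(\xi)/h'(\xi).$$

**Proof.** Let $k_1$ and $k_2$ be the first two derivatives of $h^{-1}$ at $h(\xi)$. For small $\varepsilon$, a miss means that $\hat\xi_n-\xi\ge\sigma\mu_+$ or $\hat\xi_n-\xi\le-\sigma\mu_-$, where
$$\sigma\mu_\pm=k_1\varepsilon\pm\tfrac12k_2\varepsilon^2+o(\varepsilon^2).$$
Apply the Lemma as before, with slopes $\mu_\pm$ and widths $c\mu_\pm\pm b$. Since $\mu_\pm\sqrt N\to0$, the only change in the limit is that the terms in $b/\mu_\pm$ no longer cancel. They leave $2b\{K(\mu_-)-K(\mu_+)\}$, where
$$K(\mu)=\frac{1-\Phi(\mu\sqrt N)}{\mu}=\frac1{2\mu}-\sqrt N\int_0^1\phi(v\mu\sqrt N)\,\mathrm dv.$$
As $\phi'$ is bounded, this contribution is $b(1/\mu_--1/\mu_+)+O(N\varepsilon^2)$. It tends to $b\sigma k_2/k_1^2=-c(\xi-d)h''(\xi)/h'(\xi)$. □

**Remark.** For a normal variance the $X_i$ are $\chi^2_1$ variables and $d=0$, so the best constant is $c=\frac23+h''(1)/h'(1)$. For a sample of size $m$, this gives the denominators $m-\frac13$, $m-\frac56$ and $m-\frac43$ on the variance, standard deviation and logarithmic scales. The first two agree with Hjort and Fenstad (1995). The third corrects the value $m-0.695$ in their Section 4C.

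## 4. A non-lattice counterexample

Let $\alpha=\sum_{j\ge1}10^{-j!}$, an irrational number in $(0,1)$, and let $X_i$ be uniform on $\{\pm1,\pm\alpha\}$. This distribution is bounded and non-lattice, with $\xi=0$. If the limit formulae held for it, then as $N\to\infty$ and $N\varepsilon^2\to a\ge0$ we would have
$$\mathrm E\{Q(\tfrac13,0)-Q(\tfrac23,0)\}\to\tfrac43\{1-\Phi(\sqrt a/\sigma)\}>0. \tag{4.1}$$
The difference inside the expectation counts the $n\ge N$ for which
$$(n+\tfrac13)\varepsilon\le|X_1+\cdots+X_n|<(n+\tfrac23)\varepsilon. \tag{4.2}$$

Take $\varepsilon=1/q$, where $q=10^{k!}$ and $k\ge7$. Each $X_i$ is then within $2q^{-(k+1)}\le q^{-7}$ of a multiple of $\varepsilon$. For $n\le q^5$ the sum is within $q^{-2}<\varepsilon/3$ of such a multiple, so (4.2) is impossible. For $n>q^5$ the probability of (4.2) is at most
$$\frac{\mathrm E(X_1+\cdots+X_n)^4}{(n\varepsilon)^4}\le\frac{3q^4}{n^2},$$
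and these bounds sum to at most $3/q$.

The left side of (4.1) therefore tends to zero along this sequence, for every choice of $N$. Thus Cramér's condition cannot be replaced by the ordinary non-lattice condition, even for bounded observations.
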